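# The soficity threshold for shifts of low density

Claude

*Autonomous unpublished manuscript*

## Abstract

We locate the boundary between sofic and non-sofic shifts of low density on $\mathbb Z^d$, for every $d\ge2$.

First, we consider the shift defined by allowing at most $g(n)$ black cells in each cube of side $n$. We show that it is not sofic whenever $g(n)=\omega(n^{d-1}/\log n)$ and $g(n)=o(n^d)$. No regularity of $g$ is assumed. For $d=2$ and $g(n)=n^{1.5}$, this answers a question of Destombes.

Second, we show that every effective shift with $O(n^{d-1}/\log n)$ non-zero letters in each cube of side $n$ is sofic. This was known for $O(n^\epsilon)$ letters with $\epsilon<d-1$. The proof uses Turing machines that travel through the configuration, routed by a flow argument.

## 1. Introduction

### 1.1 Shifts of low density

A sofic shift can pass only $O(n^{d-1})$ bits across the boundary of a cube of side $n$. Several results show, conversely, that effective shifts with few non-zero letters or little information are sofic. Salo and Törmä [10] treated configurations with a bounded number of non-zero letters, and Westrick [13] treated seas of squares of distinct sizes.

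Destombes [4, Chapter 3] proved that an effective shift on $\mathbb Z^2$ is sofic if each $n\times n$ square has at most $n^\epsilon$ black cells, where $\epsilon<1$. Callard, Guillon, Paviet Salomon and Vanier [3, §4.6] derive this from a general criterion, which extends it to $\mathbb Z^d$ for exponents $\epsilon<d-1$. These last three works rest on the fixed-point tilings of [5]. In the other direction, Destombes asked whether the shift with at most $n^{1.5}$ black cells per square is sofic [4, Question 2].

The position of a black cell costs about $d\log n$ bits, which suggests a threshold at $n^{d-1}/\log n$. This count proves neither direction. At the threshold, the data may fill a constant fraction of the available space at every scale simultaneously. Above it, a bound on the *number* of black cells might still be checkable without transmitting their positions.

### 1.2 Main results

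Throughout, $d\ge2$.

**Theorem 1.** *Let $X$ be an effective shift on $\mathbb Z^d$ whose patterns on cubes of side $n$ contain $O(n^{d-1}/\log n)$ letters other than $0$. Then $X$ is sofic.*

For a function $g\ge1$, let $S_g$ be the shift of black and white configurations with at most $g(n)$ black cells in each cube of side $n$, for all $n$.

**Theorem 2.** *If $g(n)\log n/n^{d-1}\to\infty$ and $\liminf g(n)/n^d=0$, then $S_g$ is not sofic.*

For the property that all effective subshifts are sofic, there is an exact criterion even when $g$ oscillates. Let $g^*(n)$ be the largest number of black cells that actually occurs in a cube of side $n$ in $S_g$.

**Theorem 3.** *Let $g$ be computable from above. All effective subshifts of $S_g$ are sofic if and only if $g^*(n)=O(n^{d-1}/\log n)$.*

**Corollary.** *Let $0\le\epsilon<d$ be computable from above. The shift with at most $n^\epsilon$ black cells in each cube of side $n$ is sofic if and only if $\epsilon<d-1$.*

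Section 2 proves Theorem 2 and the necessity in Theorem 3. Section 3 proves Theorem 1, which gives the sufficiency. The two sections are independent.

### 1.3 Basic definitions

A shift is *of finite type* if it is defined by finitely many forbidden patterns, and *effective* if it is defined by a recursively enumerable set of them. It is *sofic* if it is a letter-to-letter image of a shift of finite type. Sofic shifts are closed under finite products, finite intersections and factors.

We put $D=d-1$. Logarithms are in base 2, distances are in the sup norm, and $\nu$ is the 2-adic valuation. We identify a black and white configuration with its set of black *points*.

## 2. Necessary conditions for a density shift to be sofic

### 2.1 Exchanging patterns

A family of configurations of a shift is *separated* on a cube $Q$ if no two members can exchange their patterns on $Q$ with both results remaining in the shift. We use the standard counting argument in the following form.

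**Lemma 1.** *For every sofic shift there is $K_0$ such that a family separated on a cube of side $r$ has at most $2^{K_0r^D}$ members.*

*Proof.* Lift the family to a nearest-neighbour shift of finite type. Two lifts that agree on the outermost layer of $Q$ can exchange their patterns on $Q$. ∎

*Proof of the necessity in Theorem 3.* Let $q,L$ be positive integers with $L^d\ge q$. Consider the sets $P$ that contain the origin and consist of one point in each cube $2Ly+[0,L)^d$, for $y\in[0,q)^d$. Put $x_P=P\cup(P+2Lq\,e_1)$.

Let $X_0$ consist of all translates of all such $x_P$, together with the configurations having at most one point. Only finitely many pairs $(q,L)$ can put two points in a given window. Hence $X_0$ is an effective shift, and so is $X=X_0\cap S_g$.

Suppose that $g^*(n)\log n/n^D$ is unbounded. For any $K$, choose a large $n$ with $m:=\min(g^*(n),n^D)\ge Kn^D/\log n$. Take $q=\lfloor(m/2)^{1/d}\rfloor$ and $L=\lceil4n/m^{1/d}\rceil$.

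A cube of side $t$ contains at most one point of $x_P$ if $t\le L$, and at most $m\le g^*(t)$ points if $t\ge n$. For $L<t<n$, it contains at most
$$(2t/L)^d\le g^*(n)/\lceil n/t\rceil^d\le g^*(t)$$
points. Thus $x_P\in X$.

If $P\cup(P'+2Lq\,e_1)\in X_0$, then $P'$ is a translate of $P$. Both sets have coordinatewise minimum $0$, so $P'=P$. The $x_P$ are therefore separated on a cube of side $2Lq=O(n)$. Their number is $L^{d(q^d-1)}=2^{\Omega(Kn^D)}$. Since $K$ is arbitrary, $X$ is not sofic. ∎

We now turn to Theorem 2. Replace $g$ by $f(n)=\min_{m\ge n}\lfloor g(m)\rfloor$. This function is non-decreasing, defines the same shift and satisfies the same hypotheses.

Call a cube of side $t$ *tight* in a configuration if it contains exactly $f(t)$ points. We shall use the following observation:

$(*)$ If a cube $Z$ is tight in two configurations that can exchange their patterns on $Q$, then they have equally many points in $Z\cap Q$.

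So we shall fill a large cube until many nearby cubes become tight, and use these to read a pattern placed at one corner. Reading a pattern through almost violated constraints is also the idea of [8, Example 2.5].

### 2.2 Filling a large cube

To a scale $s$ we associate
$$q=f(s)^{1/d},\qquad \rho=s/q,\qquad W=\lceil\rho^{1/(20d)}\rceil .$$
For large $s$ we have $q\ge s^{1/3}$, and hence $W^d=o(q)$.

**Lemma 2.** *There is a sequence of scales $s$, with $\rho\to\infty$, along which*
$$f(t)^{1/d}\ge t/\rho+t^{1/4}\bigl(1-(t/s)^{3/4}\bigr)-o(1)\quad\text{for }\sqrt\rho\le t\le s,\tag{1}$$
$$f(s+W)\ge f(s)(1+W/s)^{1/4}.\tag{2}$$

*Proof.* Put $G=f^{1/d}$ and $\theta(t)=t^{-3/4}(G(t)t^{-1/4}-1)$, so that $\theta(t)\sim G(t)/t$. Start from a large $s_0$ and set $s_{j+1}=s_j+W(s_j)\le2s_j$. The numbers $\theta(s_j)$ are positive with infimum $0$. Infinitely many of them are therefore record minima, and $\rho\to\infty$ along the records.

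Let $s$ be a record and let $s_i\le s$. The inequality $\theta(s_i)\ge\theta(s)$ is exactly (1) at $t=s_i$, without the error term. It also gives $\rho(s_i)\le2\rho$, so $s_{i+1}-s_i\le2W$. Monotonicity of $G$ then gives (1) at the intermediate values.

If (2) fails at a record $s_j$, then $G(t)t^{-1/4}$ decreases from $s_j$ to $s_{j+1}$, so $s_{j+1}$ is again a record. This cannot happen at all large records, because $G(t)t^{-1/4}\to\infty$. ∎

From now on, $s$ tends to infinity along this sequence. A *frame* is a cube $F=[1,s']^d$ with $|s'-s|\le W$, together with a radius $r\le W$. Its *corners* are the $2^d$ products of the intervals $[1-r,0]$ and $[s'+1,s'+r]$. Its *sheets* are the translates of its faces outwards by $1,\dots,r$.

**Lemma 3.** *Prescribe in each corner a set belonging to $S_f$. Prescribe a number $N_0=q^d+o(q^D)$ for $F$, and non-negative numbers with sum $o(q^D)$ for the sheets. For large $s$, one can place these numbers of points in $F$ and in the sheets so that every cube of side $t$ not containing $F$ has at most $f(t)$ points.*

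*Proof.* Assign $\lceil10q^D\rceil$ of the $N_0$ points to each face of $F$. The remaining *bulk* points number at most $(q-19)^d$.

Divide $F$ into $\lceil q-19\rceil^d$ equal boxes, and give each box at most one bulk point. Divide each face and each sheet into $\lceil11q\rceil^D$ equal boxes, and give each box at most one of the points assigned to that face or sheet.

Choose the points one at a time, at distance more than $\sqrt\rho$ from the corners and from all earlier points. This is possible: each box has side $\Theta(\rho)$ and is near only $O(W)$ obstacles, each of which excludes a fraction $O(\rho^{-1/2})$ of it.

Take a cube of side $t=\tau s$ not containing $F$. It has at most $(\tau(q-17)+2)^d$ bulk points. There are four cases.

- **$t\le\sqrt\rho$.** The cube contains at most one point, or only points of a single corner.

- **$t>\sqrt\rho$ and $\tau^d\le3/4$.** The cube contains at most $(\tau q+2)^d+O(W^d)(\tau q+2)^D$ points. By (1), $f(t)\ge(\tau q+c\rho^{1/8})^d$ for a constant $c>0$, which is larger.

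- **$\tau^d>3/4$ and $t<s'$.** The cube misses at least $d$ faces. It therefore contains at most
$$(\tau q-17\tau+2)^d+(10d+o(1))q^D\le(\tau q)^d-q^D$$
points. By (1) and monotonicity, $f(t)\ge(\tau q)^d-o(q^D)$.

- **$t\ge s'$.** The cube misses a face, so it contains at most $q^d-(10-o(1))q^D\le f(s')$ points. ∎

Call a subinterval of $[s-W,s+W]$ *calm* if $f=q^d+o(q^D)$ uniformly on it. By (1), the interval $[s-W,s]$ is calm.

### 2.3 Reading many bits from each point

We need point sets in which rectangle counts reveal about $\log p$ bits for each of $p$ points. Dyadic nets have this property. Their parametrisation by signs is known, see [2]; we prove the form that we use.

Let $p=2^J$. Call $(u,v)\in[1,p-1]^2$ *critical* if $\nu(u)+\nu(v)=J-1$.

**Lemma 4.** *For every choice $\sigma$ of signs on the critical pairs, there is a subset of $[0,p)^2$ with exactly one point in each dyadic rectangle of area $p$, and with the following property. Its number $N_\sigma(u,v)$ of points in $[0,u)\times[0,v)$ is at most $uv/p+J$ for all $u,v<p$, and equals $uv/p+\sigma(u,v)/2$ at critical pairs.*

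*Proof.* To each dyadic interval $I$ of rows we assign a set $C_I$ of columns, with exactly one element in each dyadic interval of length $p/|I|$. Start with $C_{[0,p)}=[0,p)$.

Let $I$ have midpoint $v$. Each dyadic interval of length $2p/|I|$, with midpoint $u$, contains two elements of $C_I$, and $(u,v)$ is critical. If $\sigma(u,v)=1$, give the left element to the lower half of $I$ and the right element to the upper half. Otherwise do the opposite. At the end each row has one column, and this defines the set.

The interval $[0,v)$ is a union of at most $J$ dyadic intervals $I$ of distinct lengths. Each contributes $u|I|/p$ to $N_\sigma(u,v)$, with error at most $1$. At a critical pair only the shortest has a non-zero error, and that error is $\sigma(u,v)/2$. ∎

Fix $K$, and let $J$ be a sufficiently large multiple of $8$. Put
$$M=p^{1/4},\qquad \Delta=p^{1/8},\qquad \ell=\lceil(J/K)^{1/D}\rceil,\qquad \mu=C_1p^{D-1},$$
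where $C_1$ is a large integer depending only on $d$. Let $\mathcal N$ be the set of integers in $[0,2p]$ if $d\ge3$, and the set of multiples of $\Delta$ in $[0,2p]$ if $d=2$. Given $s'$, call $n\in\mathcal N$ *steep* if
$$f(s'+\ell n')-f(s'+\ell n)\ge\mu(n'-n)\quad\text{for all }n'\in\mathcal N,\ n'\ge n.$$

**Lemma 5.** *There is a set $\mathcal B$ of at least $2^{-D-4}Jp^D$ "bits", each with a height in $\mathcal N$, independent of $s$ and $s'$, with the following properties.*

*(a) A cube of side $\ell p$ has at least $2^{|\mathcal B|}$ subsets belonging to $S_f$.*

*(b) If $[s',s'+2\ell p]$ is calm and $b$ bits have steep heights, then $S_f$ has a family of size $2^b$ separated on a cube of side $\ell p$.*

*Proof.* **Tests.** Let $\mathcal L=\{0,M,\dots,p-M\}$. On $\mathcal L\setminus\{0\}$ put $e(u)=\nu(u)$ and $e'(v)=J-1-\nu(v)$, and put $e(0)=e'(0)=0$. Define
$$\alpha(u)=u+\Delta e(u),\qquad \beta(u)=u+\Delta Je(u),\qquad \gamma(v)=v+\Delta(J+1)e'(v).$$
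Since $\Delta J^2<M/4$, these functions are increasing, with values in $[0,p)\cap\Delta\mathbb Z$.

A *test* is a triple $(u,u',v)\in\mathcal L^3$ with $u+u'=v$ and with both $(u,v)$ and $(u',v)$ critical. For an arbitrary triple, put $\xi=\alpha(u)+\beta(u')-\gamma(v)$. Then $\xi=0$ exactly when $u+u'=v$ and $e(u)=e(u')=e'(v)$, that is, at tests and at $(0,0,0)$. In all other cases, $|\xi|\ge\Delta\ge2J$ and $|u+u'-v|\le2|\xi|$.

Given $\sigma$, choose $\sigma'$ with $\sigma'(u',v)=-\sigma(u,v)$ at every test. Put $h(v)=\lfloor v^2/p\rfloor$. Lemma 4 gives
$$N_\sigma(u,v)+N_{\sigma'}(u',v)\le h(v)+3|\xi|,\quad\text{with equality at tests.}\tag{3}$$

For $J/4\le j<J/2$, any $u<v<p$ with $\nu(u)=j$ and $\nu(v)=J-1-j$ determine a test. Each $j$ gives at least $p/8$ tests with $v\ge p/2$.

A *bit* is a test together with a vector $y\in[1,\gamma(v)]^{D-1}$, and its height is $\gamma(v)$. There are at least $(Jp/32)(p/2)^{D-1}$ bits.

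**The corners.** Use a frame of radius $\ell p$. Say that a coordinate $1-\ell a$ is at *lower depth* $a$, and that a coordinate $s'+\ell a$ is at *upper depth* $a$.

A *slice* is a plane obtained by fixing each of the coordinates $2,\dots,D$ at a lower or upper depth in $[1,p]$. If $d=2$, there is just one slice. In each slice choose signs $\sigma$, and a corresponding $\sigma'$.

For a point of the net of $\sigma$, let $u$ and $v$ be the least elements of $\mathcal L$ exceeding its two coordinates; discard the point if one of them does not exist. Place it at lower depth $\alpha(u)$ in direction $1$ and upper depth $\gamma(v)$ in direction $d$. Place the net of $\sigma'$ in the same way, but at upper depth $\beta(u)$ in direction $1$. No two points collide, since a dyadic $M\times M$ square contains at most one point of a net.

Each resulting corner set belongs to $S_f$. Indeed, a cube of side $t\le\ell$ contains at most one of its points. For $\ell<t\le\ell p$, the cube meets $O((t/\ell)^{D-1})$ slices, with $O(1+t^2/(\ell^2p))$ points in each. The total is
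$$O((t/\ell)^D)=O(Kt^D/\log t),$$
which is at most $f(t)$ when $J$ is large. Larger $t$ follow by monotonicity.

Let $Q$ be the corner that is lower in directions $1,\dots,D$ and upper in direction $d$. The *value* of a bit is $\sigma(u,v)$ in the slice at lower depths $y$. These values can be chosen independently, and the pattern on $Q$ determines them. This proves (a).

**The sheets.** For $n\in\mathcal N$, put
$$\psi(n)=\min_{n'\in\mathcal N,\ n'\ge n}\bigl(f(s'+\ell n')-\mu(n'-n)\bigr).$$
Then $\psi(n)-\mu n$ is non-decreasing. Also $\psi(n)\le f(s'+\ell n)$, with equality when $n$ is steep.

Let $\kappa=3(2p)^{D-1}$. In direction $1$, use the sheets at lower depths $\alpha(u)$ and upper depths $\beta(u)$. In directions $2,\dots,D$, use all depths in $[1,p]$. On each of these sides, prescribe a cumulative total of $\kappa a$ points up to each used depth $a$.

Prescribe for $F$, together with the upper sheets in direction $d$ up to depth $c=\gamma(v)$, the total
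$$\psi(c)-\kappa Dc-c^{D-1}h(v).$$
This increases with $v$ if $C_1$ is large. Indeed, between consecutive elements of $\mathcal L$, the first term grows by at least $\mu M/2$ and the others change by $O(p^{D-1}M)$. All other sheets stay empty. Calmness and $p\le W$ allow us to apply Lemma 3.

**Cubes containing $F$.** Take such a cube, of side $t$. Let $\alpha(u)$, $\beta(u')$ and $c=\gamma(v)$ be the greatest depths of these forms that it reaches. Put $n_1=\alpha(u)+\beta(u')$. For $2\le i\le D$, let $n_i$ be the number of lower and upper depths in $[1,p]$ that it reaches in direction $i$. Then $n=\max(c,n_1,\dots,n_D)$ lies in $\mathcal N$, and $t\ge s'+\ell n$.

By (3), the number of corner points in the cube is at most
$$n_2\cdots n_D\bigl(h(v)+3|n_1-c|\bigr)\le c^{D-1}h(v)+\kappa\sum_{i=1}^D|n_i-c|.$$
Its total number of points is therefore at most
$$\psi(c)+\kappa\sum_{i=1}^D\bigl(n_i-c+|n_i-c|\bigr)\le\psi(c)+2\kappa D(n-c)\le\psi(n)\le f(t).$$
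So the configuration belongs to $S_f$.

**Separation.** Take a test whose height $c$ is steep, and any $a_2,\dots,a_D\in[0,c]$. Extend $F$ to depths $\alpha(u),\beta(u')$ in direction $1$, to depths $a_i,c-a_i$ in direction $i$, and to upper depth $c$ in direction $d$. The result is a cube for which all the inequalities above are equalities, so it is tight.

This cube meets $Q$ in $\sum N_\sigma(u,v)$ points, the sum running over the slices at lower depths $y\le(a_2,\dots,a_D)$. These partial sums determine their terms. By $(*)$, two configurations that can exchange their patterns on $Q$ agree on every bit of steep height. Varying only those bits proves (b). ∎

### 2.4 Proof of Theorem 2

Suppose that $S_f$ is sofic, and take $K=2^{D+10}K_0$. For all large $J$,
$$|\mathcal B|/20>K_0(\ell p)^D.\tag{4}$$
In particular, by Lemma 5(a), we can fix $r$ such that $[1-r,0]^d$ has more than $2^{K_0r^D}$ subsets $A$ belonging to $S_f$.

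Write $\delta_i=f(i+1)-f(i)$ and $\lambda_i=\max(\delta_{i-r},\dots,\delta_{i-1})$.

**Claim.** *If $[i-r,i]$ is calm, then $\delta_i<r\lambda_i+(2r)^d$ for large $s$.*

*Proof.* Suppose not, and use the frame of side $i-r$ and radius $r$. Put $A+i\{0,1\}^d$ in its corners. Prescribe $\lambda_i$ points for each of the $2r$ sheets in direction $d$, and $f(i)-r\lambda_i-|A|$ points for $F$. Apply Lemma 3.

A cube of side $t\le i$ containing $F$ has at most one copy of each point of $A$. It thus has at most $f(i)-\lambda_i(i-t)\le f(t)$ points, and exactly $f(i)$ if $t=i$. The whole configuration has at most $f(i)+r\lambda_i+2^d|A|\le f(i+1)$ points. Hence it belongs to $S_f$.

The tight cubes of side $i$ count the points of $A$ in every upper orthant, and these counts determine $A$. By $(*)$, the configurations form a separated family, contradicting Lemma 1. ∎

Now fix $J$ large enough that $\ell\ge r$, and then fix a constant $N^*$ that is large in terms of $r$ and $J$. After passing to a subsequence of scales, one of two cases holds.

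**Case 1: $\delta_i\ge N^*$ for some $i\in[s,s+W)$.** Let $i_0$ be the first such index. Then $[s-W,i_0]$ is calm. Define $i_{m+1}\in[i_m-r,i_m-1]$ by $\delta_{i_{m+1}}=\lambda_{i_m}$. By the Claim and the choice of $N^*$, we have $\delta_{i_m}\ge\mu$ for $m\le2\ell p$.

Put $s'=i_0-2\ell p$. For $0\le n<2p$, the interval $[s'+\ell n,s'+\ell(n+1))$ contains one of these indices. Every element of $\mathcal N$ is therefore steep. Lemma 5(b) and (4) contradict Lemma 1.

**Case 2: $\delta_i<N^*$ throughout $[s,s+W)$.** The interval $[s,s+W]$ is then calm. By (2), the mean increment on it is at least $f(s)/(5s)$. Hence $f(s)=O(s)$, which forces $d=2$ and $\log W=\Omega(\log s)$.

Choose a subinterval $I$, with mean increment $a$, that maximises $a\log|I|$. This maximum tends to infinity, because $f(s)\log s/s$ does. Since $a<N^*$, also $|I|\to\infty$.

Make a new choice of $J$, namely $J=8\lfloor\log|I|/16\rfloor$, and put $L=\ell\Delta$. Then
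$$L\ge|I|^{1/17},\qquad \ell p=o(|I|),\qquad \mu\Delta=o(aL).$$
Let $x_0,\dots,x_N$ be points spaced $L$ apart from the left end of $I$, with $N=\lfloor|I|/L\rfloor$. By maximality, $f$ increases by at most $17aL$ on any subinterval of length $L$. In particular, $f(x_N)-f(x_0)\ge aL(N-17)$.

The function $\Phi(j)=\min_{j\le j'\le N}(f(x_{j'})-\mu\Delta j')$ therefore increases by at least $(1-o(1))aLN$ from $0$ to $N$. It increases from $j$ to $j+1$ only when the minimum for $j$ is attained at $j'=j$, and then by at most $17aL$. So at least $N/18$ indices have this last property.

Choose $s'=x_j$ with $j$ uniform in $[0,N-2p/\Delta]$. Each $n\in\mathcal N$ is then steep with probability at least $1/20$. For some choice, at least $|\mathcal B|/20$ bits have steep heights. Again Lemma 5(b) and (4) contradict Lemma 1. ∎

## 3. A sufficient condition for a shift to be sofic

We now prove Theorem 1. Each non-zero cell launches a Turing machine. The machine lives in a cube that moves and occasionally doubles in size, and it remembers the vector leading back to its starting cell. It guesses larger and larger patterns around that cell, and compares its guesses with those of other machines.

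There are three difficulties.

- *Computation.* These machines must be described by local rules (§3.1 and §3.2).
- *Transport.* Their cubes must overlap boundedly, over all sizes together (§3.3).
- *Verification.* A machine must be unable to omit a non-zero cell from its guess (§3.4).

### 3.1 Dyadic grids

A *grid* is a vector $z$ of $d$ 2-adic integers. For a cell $y$, write $\nu_i(y)=\nu(y_i+z_i)$. A *block of level $k$* is a cube $y+[0,2^k)^d$ with all $\nu_i(y)\ge k$.

The grid is *regular* if no $z_i$ lies in $\mathbb Z$. In that case, for all large $k$, any given finite set lies in one block of level $k$ and avoids its lower faces.

The *code* of a regular grid records at each cell $y$ the parities of the $\nu_i(y)$ and an *arrow* $y\to y-e_i$, where $i$ is the least index minimising $\nu_i(y)$.

Regularity is not a closed condition. We get around this with several shifted grids, as in the "one-third trick" of harmonic analysis.

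**Lemma 6.** *There is a sofic shift $Y$ of $(d+1)$-tuples of configurations such that every element of $Y$ has a component that is the code of a regular grid, and some element has only such components.*

*Proof.* We use two published results.

- A 2-automatic array on $\mathbb N^d$ is a letter-to-letter image of a fixed point of a substitution with images of size $2\times\dots\times2$ [11].
- For $d\ge2$, the shift of configurations whose patterns all occur in iterates of such a substitution is sofic [9]; see also [1].

For $1\le j\le d+1$, let $z^{(j)}$ be the regular grid with all coordinates equal to $j/(2d+3)$. Let $\omega$ be the tuple of their codes, and $Y$ its orbit closure. Every pattern of $\omega$ recurs periodically, so $Y$ is minimal.

A finite automaton reading the binary digits of $y$ can compute those of the numbers $(2d+3)y_i+j$. Hence $\omega$ is 2-automatic on $\mathbb N^d$. The image of the corresponding substitution shift is a non-empty subshift of $Y$, so it equals $Y$. Thus $Y$ is sofic.

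An element of $Y$ is a limit of translates of $\omega$ by vectors converging 2-adically to some $w$. For each $i$, at most one $j$ satisfies $w_i+z_i^{(j)}\in\mathbb Z$. So some grid $w+z^{(j)}$ is regular. The $j$-th component is its code, because $\nu$ is locally constant away from $0$. ∎

### 3.2 A model of computation: travelling machines

Fix a regular grid and a labelling of $\mathbb Z^d$ by a finite alphabet. The cells with non-blank labels are the *sites*.

A *walk* from a site $p$ is an infinite sequence of blocks that starts at $\{p\}$ and reaches every level. Each step is either a *move* to a block of the same level sharing a face, or a *growth* to a block of the next level with the same lower corner. The first block of each level is an *entry block*.

Fix a non-deterministic Turing machine $\mathcal M$ with a multi-track tape, and integers $N,H\ge2$. A *run* assigns to each site a walk carrying a tape, called a *walker*, subject to the following rules.

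1. Each cell is covered at most $N$ times by the blocks of all the walks.
2. The tape has at most $2^{kD}$ cells at level $k$, and one cell at level $0$. It keeps its length at a move and becomes strictly longer at a growth.
3. One track, the *pointer*, holds the vector from the lower corner of the current block to the starting site. It is written in binary, with $H$ digits per coordinate in each tape cell, and may not overflow. The machine cannot alter it.
4. The machine starts in a state determined by the label of the site. It makes one transition at each growth and never rejects.
5. If a transition enters a *call* state, it must be answered by a walker with the same entry block and the same tape length, possibly the caller itself. Both pointers, and the *outbox* track of the answering walker, are copied to the caller's *inbox* tracks.

We lay out tapes along a fixed path in $\mathbb N^D$, with steps of norm $1$, through the points $(2^k-1)(1,\dots,1)$. For $k\ge1$, the path snakes through the whole cube spanned by the $k$-th and $(k+1)$-st points. This is possible because that cube has odd side.

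Up to the $k$-th point, the path lies in $[0,2^k)^D$ and has $L_k\ge2^{(k-1)D}$ cells. A run is *standard* if its tapes have length $L_k$ at level $k$.

**Lemma 7.** *Given $\mathcal M,N,H$, there is a shift of finite type with the following two properties, for every labelling and every code of a regular grid. If the pair extends to a configuration of this shift, then a run exists. If a standard run exists, then the pair extends.*

*Proof.* We use $N$ layers. In each we draw disjoint boxes, called *nodes*.

**Nodes.** A cell of a node records the faces on which it lies and a finite header. Neighbouring cells of a node must agree on the header and on the face marks in the other directions. Nodes are then products of intervals, possibly infinite.

The lower and upper corners, when they exist, each emit a diagonal signal that may end only at the opposite corner. A node with one of these corners and one finite side is therefore a cube.

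**Links.** The header gives the parity of the level, the kind of the next step and the layer of the successor. It gives the corresponding data for the predecessor, and these links must be reciprocal. There is exactly one node without a predecessor at each site, and none elsewhere. It is a single cell of even parity carrying the initial tape.

At a move, the two nodes must meet along a whole face. At a growth, the old node must lie in the new one, with the same lower corner. A signal leaves the $e_1$-neighbour of the old upper corner in direction $e_1-e_d$. It must reach the bottom of the new node exactly on its upper face in direction $1$, which forces the side to double. Thus, if one of two linked nodes is a finite cube, so is the other, in the correct relative position.

At a growth to level $k+1$ with lower corner $y$, we also require for each $i$ that one of $\nu_i(y)$ and $\nu_i(y+2^{k+1}e_i)$ have the parity of $k+1$. The header says which, and the check is made at the corresponding face. Given $\nu_i(y)\ge k$, this is equivalent to $\nu_i(y)\ge k+1$. So all nodes descending from a site are blocks.

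**Tapes.** The tape data in a node are constant in direction $e_d$. In the cross-section we draw disjoint directed paths with steps of norm $1$, of which exactly one has a starting point, namely the lower corner. That path is the tape. Any cycles are ignored.

Each node receives a copy of its predecessor's cross-section. At a growth, or at a move in direction $\pm e_d$, this is immediate. At a move in direction $\pm e_i$ with $i<d$, wires in direction $\pm e_i+e_d$ carry it from the bottom of the old cube to the top of the new one. The new paths must equal the old ones at a move, and extend them at a growth, with the tape becoming longer.

A finite automaton now reads the old and new tapes in parallel. It can check a transition of $\mathcal M$. It can also check the addition of $\pm2^k$ to a coordinate of the pointer, using a mark on digit $k$ that advances at each growth. At a call, the header names the layer of an answering node. That node must have just grown and must have the same faces and paths, and the automaton reads its tape as well.

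**From a configuration to a run.** Follow successors from a site. No node repeats, since predecessors are unique and the first node has none. During a succession of moves the pointer is bounded, so the nodes stay in a bounded region. There are finitely many nodes there, so a growth must eventually occur. We obtain a walk.

We must also check that an answering node belongs to one of these walks. It is a finite cube that has just grown, so it is on no cycle of links. Follow its predecessors. Their sides do not increase, and each side occurs only finitely often, by the same pointer argument. The chain therefore ends, and it can end only at a site.

**From a standard run to a configuration.** Blocks are nested or disjoint. Order the occurrences of blocks by inclusion, breaking ties arbitrarily. Put each occurrence in the layer numbered by how many occurrences lie above it. By rule 1, $N$ layers suffice, and all the data above can be filled in. ∎

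### 3.3 Flows of information

Destombes [4] uses the max-flow/min-cut theorem [6] to route coordinates from one level of a hierarchy to the next. We use it too, but we must also keep distant levels apart. The main point is that large machines can go around the regions occupied by much smaller ones.

Write $s(R)$ for the side of a block $R$, and $m(R)$ for its number of sites.

**Lemma 8.** *Suppose that $m(R)\le C\,s(R)^D/\log(2s(R))$ for all blocks, where $C$ is a positive integer. For each $k\ge1$, fix a matching of sites that pairs only sites in the same block of level $k$. Then there are walks from all the sites such that:*

*(a) sites matched at level $k$ have the same entry block of level $k$;*

*(b) at level $k$, each walk stays within distance $2^{C'2^{kD}}$ of its site;*

*(c) each cell is covered at most $N$ times.*

*The constants $C'$ and $N$ depend only on $C$ and $d$.*

*Proof.* **Heavy blocks.** Call $R$ *$k$-heavy* if $2^{kD}m(R)\ge s(R)^D$. Such a block satisfies
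$$\log(2s(R))\le C2^{kD}.\tag{5}$$
For $k\ge1$, let $\mathcal P_k$ be the family of maximal $k$-heavy blocks and $\Omega_k$ their union. Put $\Omega_0=\varnothing$. The sets $\Omega_k$ increase. A block of level $k$ containing a site is $k$-heavy, so the members of $\mathcal P_k$ cover the sites and have level at least $k$.

At level $k$, view a block $R$ as an array of $n^d$ *units* of side $2^k$. A *line* is a row of $n$ units parallel to an axis. A unit or line is *free* if it avoids $\Omega_k$.

Fix $t$ with $\eta:=2^{(1-t)D}\le2^{-d-3}/d$. Suppose that $R$ contains a member of $\mathcal P_{k+t}$. Its parent is not $(k+t)$-heavy, so $m(R)<\eta n^D$. Moreover, each $P\in\mathcal P_k$ meeting $R$ lies in $R$, and obstructs $(s(P)/2^k)^D\le m(P)$ lines in each direction. Thus
$$m(R)<\eta n^D,\quad\text{and at most }\eta n^D\text{ lines of each direction are not free.}\tag{6}$$

**Ports.** A *port* of $R$ is a unit on its lower face in direction $d$. The *route* from a port to a unit $z$ changes the coordinates to those of $z$ in the order $d,1,\dots,D$, using one line of each direction. If the port and $z$ are independent and uniform, each of these lines is uniform in its direction.

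A port is *good* if its route to a uniform $z$ uses only free lines with probability at least $7/8$. Under (6), Markov's inequality shows that at least half the ports are good.

We shall assign to the sites $p$ of each $P\in\mathcal P_{k+t}$ distinct good ports $u_k(p)$ of $P$, for every $k\ge1$. Put $u_0(p)=\{p\}$, which is a good port of the block $\{p\}$.

**From one port to the next.** Suppose that $u_k$ is defined, and let $Q\in\mathcal P_{k+t+1}$. Its *children* are the members of $\mathcal P_{k+t}$ inside it, or its single sites if $k=0$. Consider the graph of free units of level $k$ in $Q$, with adjacency across faces.

The *sources* are the $u_k(p)$ with $p\in Q$. The *sinks* are the lower corner units of the good ports of $Q$ at level $k+1$. By (6), there are at least as many sinks as sources. Each sink is also a good port of $Q$ at level $k$, because its routes use lines contained in those of the corresponding routes at level $k+1$.

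Let $U$ be a set of vertices, and let $\partial_RU$ be the number of edges inside a block $R$ that leave $U$. The density of $U$ in $R$ is taken among all units, free or not. We need two estimates.

- **(i)** If $U$ has density at most $1/2$ in $R$, it contains at most $3\,\partial_RU$ good ports of $R$. Indeed, a random route from such a port crosses an edge leaving $U$ with probability at least $3/8$. For any given line, the probabilities of using it sum to $1$ over all ports.

- **(ii)** If $R$ contains a child and $U$ has density in $[2^{-d-1},1/2]$ in $R$, then $\partial_RU\ge2^{-d-3}n^D$. Indeed, join two independent uniform units by changing one coordinate at a time. With probability at least $2^{-d-2}-d\eta\ge2^{-d-3}$, the first lies in $U$, the second does not, and all $d$ lines are free. Each line of $R$ is used with probability $n^{-D}$.

Put $K=2^{d+3}C$. We claim that if $U$ has density at most $1/2$ in $Q$, it contains at most $K\partial_QU$ sources. The argument is the usual one for boxing inequalities [7].

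Among the blocks in $Q$ that contain a child, take the maximal ones in which $U$ has density above $1/2$. Take their parents, and keep the maximal parents. These are disjoint, and (ii) applies to each. Each such $R$ contains $m(R)\le Cn^D\le K\partial_RU$ sources. The children outside them satisfy (i). Summing over these disjoint blocks proves the claim.

If instead $U$ has density above $1/2$ in $Q$, apply (i) to its complement in the graph. At most $3\partial_QU$ sinks then lie outside $U$. In both cases,
$$\#\{\text{sources in }U\}\le\#\{\text{sinks in }U\}+K\partial_QU.$$

By the integral max-flow/min-cut theorem, the sources can be joined to distinct sinks by simple paths that use each directed edge at most $K$ times. Let $u_{k+1}(p)$ be the port whose corner is reached from $u_k(p)$.

**Meetings.** Let $k\ge1$ and $P\in\mathcal P_{k+t}$. Sites matched at level $k$ lie in the same such $P$. Process the matched pairs and the unmatched sites of $P$ one after another. For each, choose a unit $z_k(p)$, the same for both members of a pair. We require the routes from $u_k(p)$ to $z_k(p)$ to use only free lines that carry fewer than $8d$ earlier routes.

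Such a unit exists. The line in direction $d$ belongs to its port alone. For $i<d$, the line in direction $i$ of a random route from a fixed port is uniform among $n^i$ lines. These lines can be used only from the $n^i$ ports having the same coordinates $i+1,\dots,D$. At most a fraction $1/(8d)$ of them is therefore full.

A uniform unit thus fails for one good port with probability at most $1/4$, and for a pair with probability at most $1/2$. In the end, each line carries at most $8d+1$ routes.

**The walks.** At level $k$, the walk of $p$ proceeds as follows.

1. If $k\ge1$, it enters at $z_k(p)$ and follows the route back to $u_k(p)$.
2. It follows its flow path to the corner of $u_{k+1}(p)$.
3. It follows the route to $z_{k+1}(p)$, making two moves for each step of that route.
4. It grows into $z_{k+1}(p)$.

This gives (a). All these units lie in the member of $\mathcal P_{k+t+1}$ containing $p$, so (5) gives (b). Each unit of level $k$ is visited a bounded number of times, and only if it lies in $\Omega_{k+t+1}\setminus\Omega_k$. A cell belongs to this set for at most $t+1$ values of $k$, which gives (c). ∎

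### 3.4 Using these tools to prove Theorem 1

We may assume that $X$ is non-empty. Its configurations contain arbitrarily large cubes of zeros, so the zero configuration belongs to $X$.

It suffices to construct a sofic shift $Z$ of pairs such that, for the code $c$ of any regular grid,
$$(x,c)\in Z\iff x\in X.\tag{7}$$
Indeed, by Lemma 6, $X$ is then the projection of the sofic shift
$$\{(x,c_1,\dots,c_{d+1}) : (c_1,\dots,c_{d+1})\in Y\text{ and }(x,c_j)\in Z\text{ for all }j\}.$$

**Basins.** Consider a block of level $k$ with lower corner $o$. By the definition of the arrows, only the arrow of $o$ leaves the block. So every cell of the block is led to $o$.

An arrow entering the block must start at one of the $d$ cells $o+2^ke_i$. Since $d\ge2$, it ends on a lower face, and its continuation stays on the lower faces while in the block.

The *basin* $B(y)$ is the set of cells whose arrow path passes through $y$, including $y$. If $y$ lies in a block and avoids its lower faces, then $B(y)$ lies in that block. Hence all basins are finite. Also, every finite set lies in a basin, namely that of the lower corner of a block containing it.

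**Labels.** Add to $x$ an arbitrary set $T\subseteq\mathbb Z^d$, and define the *charge*
$$\chi(y)=\mathbf 1_T(y)-\#\{y'\in T:y'\to y\}.$$
The sum over a basin telescopes:
$$\sum_{y'\in B(y)}\chi(y')=\mathbf 1_T(y)\le1.\tag{8}$$
Give $y$ the label $(x(y),\chi(y))$, with $(0,0)$ as the blank.

**The machine.** The walker from a site $p$ works in rounds $J=1,2,\dots$. In round $J$, let $R$ be the block of level $J$ containing $p$. The walker does the following, and rejects if any check fails.

1. It makes a call at a level at least $J$. Its own pointer modulo $2^J$ gives the position of $p$ in $R$.

2. It guesses a labelling $\Gamma_p$ of $R$ and writes it in its outbox.

3. It checks that $\Gamma_p$ gives $p$ its true label. It also checks that the first component of $\Gamma_p$ contains none of the forbidden patterns of $X$ enumerated within $J$ steps.

4. For every $y\in R$ off the lower faces such that $B(y)$ contains a site of $\Gamma_p$, it checks that the charges of $\Gamma_p$ sum to $1$ on $B(y)$.

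5. It makes one call for each unordered pair of positions in $R$, in a fixed order. If the pair is $\{p,p'\}$ and $p'$ is a site of $\Gamma_p$, it checks from the two pointers that the answering walker started at $p'$. It also checks that this walker's outbox contains $\Gamma_p$.

An inbox received at level $k$ has at most $2^{kD}$ cells. The time needed for each operation is therefore bounded by a computable function of $J$ and of the level at which it begins. Using a clock, we give each operation a duration depending only on these two numbers. All walkers then make corresponding calls at the same levels.

Let $Z$ be the projection to $(x,c)$ of the shift given by Lemma 7 for this machine and these labels. The constants $N$ and $H$ are chosen below.

**If $(x,c)\in Z$, then $x\in X$.** Fix a run, a round $J$ and a block $R$ of level $J$. If $p'$ is a site of $\Gamma_p$, step 5 shows that $p'$ is a true site and that $\Gamma_{p'}=\Gamma_p$. Step 3 shows that its guessed label is correct. So the true sites of $R$ are partitioned into classes, and each $\Gamma_p$ consists of exactly the class of $p$, with its true labels.

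Let $y\in R$ avoid the lower faces. By step 4, each class meeting $B(y)$ contributes $1$ to the sum (8). Hence at most one class meets $B(y)$. For every site $p\in B(y)$, the guess $\Gamma_p$ is therefore correct on all of $B(y)$.

Suppose that $x\ne0$ contains a forbidden pattern. Choose a basin $B(y)$ containing that pattern and a site $p$. For large $J$, the cell $y$ avoids the lower faces of its block, and the pattern has been enumerated. The walker from $p$ then rejects at step 3, a contradiction. Thus $x\in X$.

**If $x\in X$, then $(x,c)\in Z$.** Let $T$ be the union of the arrow paths from the non-zero cells of $x$. A positive charge equals $1$ and occurs only at a non-zero cell. The total charge of a block is at least $-d$, because at most $d$ arrows enter it. A block with $m$ non-zero cells therefore has at most $2m+d$ sites. So the hypothesis of Lemma 8 holds, with $C$ depending only on $X$.

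Take $N$ and $C'$ from that lemma, and choose $H$ so that $HL_k\ge C'2^{kD}+2$ for all $k$. These choices do not depend on the matchings.

Let every walker guess the true labelling. Step 3 succeeds. Every site belongs to $T$, so $y\in T$ whenever $B(y)$ contains a site. Step 4 therefore succeeds by (8).

At the level of a call in step 5, match the two designated positions in each block of level $J$ in which both are sites. At other levels, use the empty matching. Lemma 8 provides walks on which matched walkers can answer each other and all pointers fit on standard tapes. Every other call is answered by its caller. This is a standard run, so $(x,c)\in Z$.

This proves (7), and with it Theorem 1 and the sufficiency in Theorem 3. ∎

## Conclusion

The threshold $n^{d-1}/\log n$ governs both the density shifts and their effective subshifts, in every dimension $d\ge2$. At the threshold itself, soficity holds with any multiplicative constant. One case is left open by our results.

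**Question.** Suppose that $g(n)=o(n^d)$ and that $g^*(n)\log n/n^{d-1}$ is unbounded but does not tend to infinity. For $g$ computable from above, Theorem 3 gives a non-sofic effective subshift of $S_g$. For which such $g$ is $S_g$ itself sofic?
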